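\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LR}{\mathsf{LR}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\LP}{\mathsf{P}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\type}{(\lambda,\mu,\nu)}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}

\title{\bf A commutative Littlewood-Richardson cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a polyhedral cone whose integer points count the
Littlewood-Richardson coefficients, and in which the polytopes for
$c^\lambda_{\mu\nu}$ and $c^\lambda_{\nu\mu}$ are equal. It is the image of the
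Littlewood-Richardson cone under an explicit piecewise linear bijection. As an
application, the inequalities conjectured by Lam, Postnikov and Pylyavskyy and
proved by Speyer become inclusions of polytopes.
\end{abstract}

\section{Introduction}

The Littlewood-Richardson (LR) coefficients $c^\lambda_{\mu\nu}$ describe the
product of two Schur functions, so they are symmetric in $\mu$ and $\nu$. The
standard rules for computing them conceal this. An LR tableau has $\mu$ as its
inner shape and $\nu$ as its content, and it takes a long sequence of slides to
make the two change places. This paper gives a polyhedral rule in which they play
the same role from the outset.

Our point of departure is the work of Pak and Vallejo~\cite{pv}. They regard LR
tableaux with at most $k$ rows as integer points of a cone $\LR_k$. Their main
theorems say that this cone is linearly equivalent to the cone of hives~\cite{kt}
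and, up to a factor $\R^2$, to the cone of Berenstein-Zelevinsky (BZ)
triangles~\cite{bz}. The maps respect integer points and the triple $\type$. In
this way the cyclic symmetry of BZ triangles passes to the other two models.
Commutativity remains out of reach: as they point out, no linear map realizes it
when $k=4$. This leaves open whether the obstacle lies in the coefficients
themselves or only in this particular cone.

We show that it lies in the cone. For every $k$ we define a polyhedral cone $\K_k$
and a piecewise linear bijection $\Theta_k\colon\LR_k\to\K_k$ which, like the maps
of~\cite{pv}, respects integer points and the triple $\type$. The polytope
$\K_k\type$ therefore has $c^\lambda_{\mu\nu}$ integer points, and it has the
additional property
\[
\K_k(\lambda,\mu,\nu)=\K_k(\lambda,\nu,\mu).
\]
Thus commutativity is a linear automorphism of $\K_k$ (Theorem~\ref{main}). For
$k\ge3$ no linear map could take the place of $\Theta_k$. The new polytopes are
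also nested: they grow when $\mu$ and $\nu$ move towards each other with their sum
fixed (Theorem~\ref{nested}).

\smallskip

Many bijective proofs of commutativity are known, among them tableau
switching~\cite{bss} and the octahedron recurrence~\cite{hk}; see \cite{acm,pv2}
for the relations between them. None of them is linear. The carton rule of Thomas
and Yong~\cite{ty} is symmetric in all three partitions, but the number of entries
in a carton grows with the partitions, so the rule does not come from a cone of
fixed dimension. In rank two, Barth and Kus~\cite{bk} describe the multiplicities
by polytopes attached to fusion products and deduce Schur positivity results from
them. We know of no earlier cone with linear commutativity for general $k$.

The work closest to ours is based on interleaving the parts of $\mu$ and $\nu$.
This idea appears in the shuffle tableaux of Nguyen and Pylyavskyy~\cite{np}.
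Nguyen, Nguyen and Woodruff~\cite{nnw} showed that in such a model commutativity
is a single round of Bender-Knuth moves. Speyer~\cite{sp} introduced a polyhedral
model of this kind, the \emph{skeps}, where commutativity is one layer of the
octahedron recurrence. It is then local, though still only piecewise linear. His
key observation is that when one half of a skep is fixed, the other half is
constrained only by bounds on differences of its entries. We rely on this
observation too.

Speyer used skeps to prove a conjecture of Lam, Postnikov and Pylyavskyy, stated
in~\cite{dp}, which gives a general sufficient condition for
$c^\lambda_{\mu\nu}\le c^\lambda_{\mu'\nu'}$. Le and Nguyen~\cite{ln} extended his
method to skew shapes. The argument goes through the Ahlswede-Daykin inequality
rather than through an injection. An injection for a special family was given
in~\cite{nnw}, and the rule of~\cite{np} interprets the immanants behind the cases
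proved earlier in~\cite{lpp}. Our nested polytopes give an injection, and a
combinatorial interpretation of the difference, in the full generality of
Speyer's theorem. To our knowledge both are new.

\smallskip

The map $\Theta_k$ is made in two steps. The first stops tableau switching
halfway and is, in substance, the passage from hives to skeps. The second is the
new one. It replaces the entries of a Lipschitz function on a graph, one at a
time, by their distances from the least values they could take. It is modeled on
Stanley's transfer map from order polytopes to chain polytopes~\cite{st} and on
its marked versions~\cite{abs,fflp}.

The paper is arranged as follows. Sections 2, 3 and 4 each introduce one model:
LR triangles, Lipschitz patterns and the cone $\K_k$. The maps are defined as the
models appear. Section~5 contains the inclusions and their consequences. The
proofs are collected in Section~6, and Section~7 has remarks and open questions.

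\section{Littlewood-Richardson triangles}

Let $\D_k$ be the set of weakly decreasing vectors in $\R^k$. A \emph{partition}
is an element of $\D_k$ with non-negative integer entries. We write $|\lambda|$
for the sum of the entries of $\lambda$, $x_+$ for $\max\{x,0\}$, and $e(Q)$ for
the number of integer points of a polytope $Q$. A map is \emph{piecewise linear}
if it is built from linear maps by composition, $\max$ and $\min$. Such a map is
continuous and commutes with multiplication by positive scalars.

Following~\cite{pv}, an \emph{LR triangle of size $k$} is a real array
$A=(a_{ij})_{0\le i\le j\le k}$ with $a_{00}=0$ such that

\smallskip
(P) \ $a_{ij}\ge0$, for $1\le i<j\le k$;

(CS) \ $\sum_{p=0}^{i-1}a_{pj}\ge\sum_{p=0}^{i}a_{p,j+1}$, for $1\le i\le j<k$;

(LR) \ $\sum_{q=i}^{j}a_{iq}\ge\sum_{q=i+1}^{j+1}a_{i+1,q}$, for $1\le i\le j<k$.

\smallskip\noindent
Its \emph{type} is the triple $\type$ given by
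\[
\lambda_j=\sum_{p=0}^ja_{pj},\qquad \mu_j=a_{0j},\qquad \nu_i=\sum_{q=i}^ka_{iq}.
\]
These three vectors lie in $\D_k$, and $|\lambda|=|\mu|+|\nu|$. The LR triangles
form a cone $\LR_k$, and those of a given type form a polytope $\LR_k\type$.
Reading $a_{ij}$ as the number of $i$'s in row $j$ of a tableau, one gets the
following form of the LR rule.

\begin{lemma}[{\cite[Lemma 3.1]{pv}}]\label{count}
If $\lambda,\mu,\nu\in\D_k$ are partitions and $|\lambda|=|\mu|+|\nu|$, then
$e(\LR_k\type)=c^\lambda_{\mu\nu}$.
\end{lemma}

Our running example has $k=3$ and
\begin{equation}\label{example}
\lambda=(6,4,2),\qquad \mu=(5,2,0),\qquad \nu=(3,2,0).
\end{equation}
Here $c^\lambda_{\mu\nu}=2$, and the two integer triangles are shown in
Figure~\ref{fig:lr}.

\begin{figure}[ht]
\[
\begin{array}{ccccccc}
&&&0&&&\\ &&5&&1&&\\ &2&&1&&1&\\ 0&&1&&1&&0
\end{array}
\qquad\qquad
\begin{array}{ccccccc}
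&&&0&&&\\ &&5&&1&&\\ &2&&2&&0&\\ 0&&0&&2&&0
\end{array}
\]
\caption{The integer LR triangles of type (\ref{example}). Row $j$ is
$a_{0j},\dots,a_{jj}$.}
\label{fig:lr}
\end{figure}

The next statement is a version of the exercise that ends~\cite{pv}. It shows
that we have to leave the linear equivalence class of $\LR_k$.

\begin{proposition}\label{nolinear}
Let $k\ge3$. No linear map sends the integer points of $\LR_k\type$ to integer
points of $\LR_k(\lambda,\nu,\mu)$ for all partitions $\lambda,\mu,\nu$.
\end{proposition}

\section{Lipschitz patterns}

Let $G_k$ be the graph on the pairs $(i,j)$, $1\le i\le j\le k$, in which every
$(i,j)$ with $j<k$ is joined to $(i,j+1)$ and to $(i+1,j+1)$; see
Figure~\ref{fig:graph}. The vertices $(i,k)$ form the \emph{boundary}, and the
others are \emph{inner}.

\begin{figure}[ht]
\begin{center}
\setlength{\unitlength}{1cm}
\begin{picture}(4,2.9)(0,-.5)
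\thicklines
\put(2,2){\line(-1,-1){2}}\put(2,2){\line(1,-1){2}}
\put(1,1){\line(1,-1){1}}\put(3,1){\line(-1,-1){1}}
\put(2,2){\circle*{.15}}
\multiput(1,1)(2,0){2}{\circle*{.15}}
\multiput(0,0)(2,0){3}{\circle*{.15}}
\put(2.2,2){$(1,1)$}\put(-.25,1){$(1,2)$}\put(3.2,1){$(2,2)$}
\put(-.5,-.5){$(1,3)$}\put(1.5,-.5){$(2,3)$}\put(3.5,-.5){$(3,3)$}
\end{picture}
\end{center}
\caption{The graph $G_3$.}
\label{fig:graph}
\end{figure}

Let $S=(s_{ij})$ be a labeling of the vertices with real numbers. The two edges
below an inner vertex $(i,j)$ have the \emph{slacks}
\[
s_{i,j+1}-s_{ij}\qquad\text{and}\qquad s_{ij}-s_{i+1,j+1},
\]
respectively. We write $\sigma(u,v)=\sigma(v,u)$ for the slack of the edge $uv$.
Thus $S$ is a Gelfand-Tsetlin pattern exactly when no slack is negative. The
\emph{weight} of $S$ is the vector $\lambda$ with
$\lambda_j=\sum_{i\le j}s_{ij}-\sum_{i\le j-1}s_{i,j-1}$. For an inner vertex we put
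\[
t_{ij}=\sum_{p=1}^{i}(s_{p,j+1}-s_{pj})-\sum_{p=1}^{i-1}(s_{pj}-s_{p,j-1}),
\]
and on the boundary we put $t_{ik}=0$. Finally, let $d_v=(t_v)_+$ for every
vertex $v$.

A \emph{Lipschitz pattern of size $k$} is a pair of labelings $(S,F)$, with
$F=(f_{ij})$, such that

\smallskip
(L) \ $|f_u-f_v|\le\sigma(u,v)-d_u-d_v$, for every edge $uv$ of $G_k$.

\smallskip\noindent
Its \emph{type} is $\type$, where $\lambda$ is the weight of $S$ and
\begin{equation}\label{boundary}
\mu_i+\nu_i=s_{ik},\qquad \mu_i-\nu_i=f_{ik}.
\end{equation}
The pattern is \emph{integral} if $S$ has integer entries and $f_v-s_v-d_v$ is an
even integer for all $v$. Let $\LP_k$ be the set of all Lipschitz patterns of size
$k$.

To pass from triangles to patterns we use Bender-Knuth moves in the piecewise
linear form of~\cite{kb}. For $\alpha,\beta,\gamma\in\R^k$, the \emph{reflection
of $\beta$ between $\alpha$ and $\gamma$} is the vector $\bar\beta$ with
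\[
\bar\beta_r=\max\{\alpha_r,\gamma_{r+1}\}+\min\{\alpha_{r-1},\gamma_r\}-\beta_r,
\]
where $\alpha_0=+\infty$ and $\gamma_{k+1}=-\infty$. In a sequence of vectors
$\kappa^0,\dots,\kappa^{2k}$, the move $\tau_n$ replaces $\kappa^n$ by its
reflection between $\kappa^{n-1}$ and $\kappa^{n+1}$.

Let $A\in\LR_k$, and suppose first that $\mu_k=\nu_k=0$. For $0\le i\le k$ put
\begin{equation}\label{chain}
\kappa^i=(\mu_1,\dots,\mu_i,0,\dots,0),\qquad
\kappa^{k+i}_j=\sum_{p=0}^{\min\{i,j\}}a_{pj}.
\end{equation}
For $i=1,\dots,k-1$ in turn, apply the moves
$\tau_{k+i-1},\tau_{k+i-2},\dots,\tau_{2i}$ in this order. Call the resulting
sequence $\rho^0,\theta^1,\rho^1,\dots,\theta^k,\rho^k$, and let $\bar\theta^i$ be
the reflection of $\theta^i$ between $\rho^{i-1}$ and $\rho^i$. We define
$\Sigma_k(A)=(S,F)$ by
\begin{equation}\label{sf}
s_{ij}=\sum_{r=1}^j(\rho^i_r-\rho^{i-1}_r),\qquad
f_{ij}=\sum_{r=1}^j(\theta^i_r-\bar\theta^i_r).
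\end{equation}
For a general $A$, subtract $\mu_k$ from $a_{01},\dots,a_{0k}$ and $\nu_k$ from
$a_{11},\dots,a_{kk}$, and carry out this construction. Then add $\mu_k+\nu_k$ to
all entries of $S$ and $\mu_k-\nu_k$ to all entries of $F$. The triangles of
Figure~\ref{fig:lr} give the patterns of Figure~\ref{fig:pattern}.

\begin{figure}[ht]
\[
S=\begin{array}{ccccc}&&6&&\\&8&&2&\\8&&4&&0\end{array}
\qquad
d=\begin{array}{ccccc}&&2&&\\&0&&0&\\0&&0&&0\end{array}
\qquad
F=\begin{array}{ccccc}&&2&&\\&2&&*&\\2&&0&&0\end{array}
\]
\caption{The integral patterns of type (\ref{example}). The entry $*$ is $0$ or $2$.}
\label{fig:pattern}
\end{figure}

\begin{theorem}\label{switch}
The map $\Sigma_k$ is a type preserving bijection from $\LR_k$ onto $\LP_k$. Both
it and its inverse are piecewise linear, and $A$ has integer entries if and only
if $\Sigma_k(A)$ is integral.
\end{theorem}

This is our version of the interleaved rules of~\cite{nnw,sp}, with $S$ in the
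role of the fixed half of a skep, and we do not claim it as new. We prove it
because we need it for real points and in these coordinates.

The involution $(S,F)\mapsto(S,-F)$ exchanges $\mu$ and $\nu$. However, the
integral patterns are not the points of a lattice in $\LP_k$, since the parity
condition involves the nonlinear function $d$. The next section removes this
difficulty.

\section{The commutative cone}

Order the vertices of $G_k$ by rows: $(i,j)<(i',j')$ if $j<j'$, or if $j=j'$ and
$i<i'$. Let $W=(v_0,\dots,v_n)$ be a walk in $G_k$ with $v_0\ne v_n$. We call $W$
\emph{admissible} if

\smallskip
(W1) \ the intermediate vertices $v_1,\dots,v_{n-1}$ are inner, and are smaller
than both $v_0$ and $v_n$;

(W2) \ between any two visits to the same vertex, $W$ visits a larger vertex.

\smallskip\noindent
For example, $(1,3),(1,2),(1,1),(2,2),(1,1),(1,2),(2,3)$ is admissible in $G_3$.
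The largest intermediate vertex of an admissible walk is visited only once, and
it cuts the walk into two admissible walks. By induction on this vertex, there
are finitely many admissible walks.

Given a labeling $S$ of all vertices and a labeling $Y=(y_v)$ of the inner
vertices, the \emph{length} of $W$ is the linear form
\[
\ell(W)=\sum_{r=1}^{n}\sigma(v_{r-1},v_r)-2\sum_{r=1}^{n-1}y_{v_r}.
\]
Let $\K_k$ be the set of all quadruples $(S,Y,\mu,\nu)$, with $\mu,\nu\in\R^k$,
that satisfy

\smallskip
(K0) \ $s_{ik}=\mu_i+\nu_i$, for $1\le i\le k$;

(K1) \ $y_u\ge\max\{0,t_u\}$, for every inner vertex $u$;

(K2) \ $\ell(W)\ge y_u+\max\{0,t_v\}$, for every admissible walk $W$ from an inner
vertex $u$ to a vertex $v>u$;

(K3) \ $\ell(W)\ge|(\mu_p-\mu_q)-(\nu_p-\nu_q)|$, for every admissible walk $W$
from $(p,k)$ to $(q,k)$.

\smallskip\noindent
Each instance of (K1)--(K3) amounts to two homogeneous linear inequalities with
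integer coefficients. Hence $\K_k$ is a rational polyhedral cone, which we call
the \emph{commutative cone}. The \emph{type} of $(S,Y,\mu,\nu)$ is $\type$, where
$\lambda$ is the weight of $S$. We write $\K_k\type$ for the set of pairs $(S,Y)$
such that $(S,Y,\mu,\nu)$ is a point of $\K_k$ of this type.

For a Lipschitz pattern $(S,F)$, let $\Xi_k(S,F)=(S,Y,\mu,\nu)$, where $\mu$ and
$\nu$ are given by (\ref{boundary}) and
\begin{equation}\label{transfer}
y_u=\tfrac12\min_W\bigl(\ell(W)+f_u-f_v+d_u-d_v\bigr).
\end{equation}
The minimum is over all admissible walks $W$ from $u$ to a larger vertex $v$. By
(W1), the right hand side involves only the entries of $Y$ that precede $y_u$, so
(\ref{transfer}) defines $Y$ recursively. We can now state the main result.

\begin{theorem}\label{main}
The map $\Theta_k=\Xi_k\circ\Sigma_k$ is a piecewise linear bijection from $\LR_k$
onto $\K_k$, with piecewise linear inverse. It preserves types and restricts to a
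bijection between the integer points of the two cones. The linear map
$(S,Y,\mu,\nu)\mapsto(S,Y,\nu,\mu)$ is an automorphism of $\K_k$, and
\[
\K_k(\lambda,\mu,\nu)=\K_k(\lambda,\nu,\mu)\qquad
\text{for all }\lambda,\mu,\nu\in\D_k.
\]
\end{theorem}

\begin{corollary}\label{rule}
Let $\lambda,\mu,\nu\in\D_k$ be partitions with $|\lambda|=|\mu|+|\nu|$. Then
$\K_k\type$ is a polytope with $c^\lambda_{\mu\nu}$ integer points. It has the
same Ehrhart function as $\LR_k\type$, and so the same dimension and relative
volume.
\end{corollary}

For the type (\ref{example}), the conditions force $S$ to be as in
Figure~\ref{fig:pattern}, with $y_{11}=2$ and $y_{12}=0$. The walk
$(1,3),(1,2),(1,1),(2,2),(3,3)$ then has length $4-2y_{22}$, and the polytope is
the segment $0\le y_{22}\le1$. Its endpoints are the images of the two triangles
in Figure~\ref{fig:lr}.

\section{Nested polytopes}

For $\mu,\nu,\mu',\nu'\in\D_k$ we write $(\mu,\nu)\preceq(\mu',\nu')$ if
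$\mu+\nu=\mu'+\nu'$ and
\[
\min\{\mu_p-\mu_q,\ \nu_p-\nu_q\}\le\mu'_p-\mu'_q\le
\max\{\mu_p-\mu_q,\ \nu_p-\nu_q\}
\]
for all $p<q$. This is the condition of Lam, Postnikov and Pylyavskyy. For two
partitions it holds, for instance, when $\mu'$ and $\nu'$ are their union and
intersection, or are obtained by rounding $(\mu+\nu)/2$ up and down. Speyer's
theorem~\cite{sp} states that, for partitions in $\D_k$, it implies
$c^\lambda_{\mu\nu}\le c^\lambda_{\mu'\nu'}$. The following is stronger.

\begin{theorem}\label{nested}
If $(\mu,\nu)\preceq(\mu',\nu')$, then
$\K_k(\lambda,\mu,\nu)\subseteq\K_k(\lambda,\mu',\nu')$ for all $\lambda\in\D_k$.
\end{theorem}

\begin{corollary}\label{injection}
Let $\lambda,\mu,\nu,\mu',\nu'\in\D_k$ be partitions with
$(\mu,\nu)\preceq(\mu',\nu')$. Then $c^\lambda_{\mu'\nu'}-c^\lambda_{\mu\nu}$ is
the number of integer points in
$\K_k(\lambda,\mu',\nu')\setminus\K_k(\lambda,\mu,\nu)$. This difference is a
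function in $\#\mathsf P$, even for binary input. Moreover, there is an injection
from the integer points of $\LR_k\type$ to those of $\LR_k(\lambda,\mu',\nu')$
that can be computed with $O(k^4)$ arithmetic operations and comparisons.
\end{corollary}

For example, keep $\lambda=(6,4,2)$ and take the pairs
$(620,220)\preceq(520,320)\preceq(420,420)$. The three polytopes have the same
$S$, $y_{11}$ and $y_{12}$, while $y_{22}$ ranges over $\{0\}$, $[0,1]$ and
$[0,2]$, respectively.

All polytopes with the same $\lambda$ and $\mu+\nu$ lie in one space, so we may
also intersect them. Put
$\Delta_{pq}(\mu,\nu)=|(\mu_p-\mu_q)-(\nu_p-\nu_q)|$.

\begin{corollary}\label{four}
Let $(\mu^r,\nu^r)$, $0\le r\le3$, be pairs of partitions in $\D_k$ with the same
sum, and let $\Delta^r_{pq}=\Delta_{pq}(\mu^r,\nu^r)$. Suppose that
$\Delta^0_{pq}\le\min\{\Delta^1_{pq},\Delta^2_{pq}\}$ and
$\Delta^3_{pq}\le\max\{\Delta^1_{pq},\Delta^2_{pq}\}$ for all $p<q$. Then, for
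every partition $\lambda\in\D_k$,
\[
c^\lambda_{\mu^0\nu^0}+c^\lambda_{\mu^3\nu^3}\ \ge\
c^\lambda_{\mu^1\nu^1}+c^\lambda_{\mu^2\nu^2}.
\]
\end{corollary}

For instance, $s_{42}s_{42}+s_{43}s_{41}-s_{52}s_{32}-s_{53}s_{31}$ is Schur
non-negative in three variables, although the pair $(430,410)$ is comparable to
neither $(520,320)$ nor $(530,310)$.

\section{Proof of results}

\begin{proof}[\bf Proof of Proposition \ref{nolinear}]
In the table below, each triangle is given by listing its entries equal to $1$.
All other entries are $0$, and partitions are padded with zeros.
\[
\begin{array}{c|l|l|l}
 & \text{triangle} & \type & \text{triangle of type }(\lambda,\nu,\mu)\\ \hline
A_1 & a_{01},a_{12} & (11,1,1) & a_{01},a_{12}\\
A_2 & a_{01},a_{02},a_{11},a_{23} & (211,11,11) & a_{01},a_{02},a_{11},a_{23}\\
B_1 & a_{01},a_{02} & (11,11,0) & a_{11},a_{22}\\
B_2 & a_{11} & (1,0,1) & a_{01}\\
B_3 & a_{01},a_{12},a_{23} & (111,1,11) & a_{01},a_{02},a_{13}
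\end{array}
\]
By the Pieri rule, all LR coefficients involved equal $1$. A map as in the
statement must therefore send each triangle to the one in the last column. Now
$A_1+A_2=B_1+B_2+B_3$, whereas the sums of the images have $a_{13}=0$ on the left
and $a_{13}=1$ on the right. So the map is not linear.
\end{proof}

Theorem~\ref{switch} requires some preparation. For $\alpha,\beta\in\R^k$, write
$\alpha\prec\beta$ if
$\beta_1\ge\alpha_1\ge\beta_2\ge\dots\ge\beta_k\ge\alpha_k$, and put
\[
[\beta/\alpha](r)=\sum_{p=1}^r(\beta_p-\alpha_p),\qquad 0\le r\le k.
\]
Given $\alpha$ and $\gamma$, let $g_r=(\gamma_{r+1}-\alpha_r)_+$ for $0<r<k$, and
let $g_0=g_k=0$. Then $\max\{\alpha_r,\gamma_{r+1}\}=\alpha_r+g_r$ and
$\min\{\alpha_{r-1},\gamma_r\}=\gamma_r-g_{r-1}$. Therefore
\begin{equation}\label{box}
\alpha\prec\beta\prec\gamma\quad\Longleftrightarrow\quad
\alpha_r+g_r\le\beta_r\le\gamma_r-g_{r-1}\ \text{ for }1\le r\le k,
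\end{equation}
and the reflection $\bar\beta$ of $\beta$ between $\alpha$ and $\gamma$ satisfies
\begin{equation}\label{reflect}
\bar\beta_r=\alpha_r+\gamma_r-\beta_r+g_r-g_{r-1},\qquad
[\bar\beta/\alpha](r)=[\gamma/\beta](r)+g_r .
\end{equation}
In particular, reflection is an involution of the box (\ref{box}). We call
$\alpha\prec\beta\prec\gamma$ a \emph{lattice triple} if
$[\beta/\alpha](r-1)\ge[\gamma/\beta](r)$ for $1\le r\le k$. The next lemma is a
real version of the familiar fact that switching preserves the lattice
property~\cite{bss}.

\begin{lemma}\label{pass}
Let $\alpha\prec\beta\prec\gamma\prec\eta$. Let $\bar\beta$ be the reflection of
$\beta$ between $\alpha$ and $\gamma$, and let $\bar\gamma$ be the reflection of
$\gamma$ between $\bar\beta$ and $\eta$. Then $(\beta,\gamma,\eta)$ is a lattice
triple if and only if $(\alpha,\bar\beta,\bar\gamma)$ is.
\end{lemma}

\begin{proof}[\bf Proof]
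For $1\le r\le k$ put
\[
E_r=[\eta/\gamma](r)-[\gamma/\beta](r-1),\qquad
\bar E_r=[\bar\gamma/\bar\beta](r)-[\bar\beta/\alpha](r-1).
\]
It suffices to show that $\max_rE_r=\max_r\bar E_r$. Let $g_r$ be as above and,
for $0<r<k$, let $h_r=(\alpha_r-\gamma_{r+1})_+$. Applying (\ref{reflect}) to both
reflections gives $\bar E_k=E_k-g_{k-1}$ and
\[
\bar E_r=E_r-g_{r-1}+(\eta_{r+1}-\bar\beta_r)_+\qquad(r<k).
\]
We have $E_{r+1}-E_r=\eta_{r+1}-\gamma_{r+1}-\gamma_r+\beta_r$ and
$\gamma_{r+1}-\alpha_r=g_r-h_r$. So the first formula in (\ref{reflect}) gives
$\eta_{r+1}-\bar\beta_r=E_{r+1}-E_r+g_{r-1}-h_r$. Hence
\[
\bar E_r=\max\{E_r-g_{r-1},\ E_{r+1}-h_r\}\qquad(r<k).
\]
The claim follows, because $g_0=0$ and $\min\{g_r,h_r\}=0$ for $0<r<k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{switch}]
A \emph{chain} is a sequence $0=\kappa^0\prec\kappa^1\prec\dots\prec\kappa^{2k}$
in $\R^k$. Its $n$-th \emph{step} is the pair $(\kappa^{n-1},\kappa^n)$, and the
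\emph{size} of this step is $|\kappa^n|-|\kappa^{n-1}|$. The moves $\tau_n$ are
involutions on the set of chains, and they preserve integrality. The moves
$\tau_m$ and $\tau_n$ commute if $|m-n|\ge2$. By (\ref{reflect}) with $r=k$, the
move $\tau_n$ exchanges the sizes of steps $n$ and $n+1$.

\smallskip
\emph{Step 1: triangles as chains.}
Label the steps of a chain by the letters of the word
$w^0=\wa_1\cdots\wa_k\wb_1\cdots\wb_k$. Call it an \emph{LR chain} if, for each
$i<k$, the steps $\wa_i,\wa_{i+1}$ form a lattice triple and so do the steps
$\wb_i,\wb_{i+1}$. We claim that (\ref{chain}) is a bijection from the LR
triangles with $\mu_k,\nu_k\ge0$ onto the LR chains.

In any chain all entries are non-negative, and $\kappa^i_r=0$ for $r>i$. In an LR
chain, iterating the lattice condition shows that the steps $\wa_i$ and $\wb_i$ do
not change the first $i-1$ coordinates. So an LR chain has the form (\ref{chain})
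for a unique array $A$.

Consider now any sequence of the form (\ref{chain}). The conditions on its first
$k$ steps say that $\mu_1\ge\dots\ge\mu_k\ge0$. The relation
$\kappa^{k+i-1}\prec\kappa^{k+i}$ says that $a_{ij}\ge0$ for $j\ge i$, that (CS)
holds for $j\ge i$, and that $\lambda_j\ge\lambda_{j+1}$ for $j<i$. The lattice
conditions on the steps $\wb_i$ are (LR). In an LR triangle we have
$\lambda,\mu\in\D_k$, and (LR) gives $a_{11}\ge\dots\ge a_{kk}=\nu_k$. This proves
the claim. Note that $\wa_i$ has size $\mu_i$, that $\wb_i$ has size $\nu_i$, and
that $\kappa^{2k}=\lambda$.

\smallskip
\emph{Step 2: shuffles.}
A \emph{shuffle} is a rearrangement of $w^0$ that keeps the letters $\wa_i$ in
order and the letters $\wb_i$ in order. Shuffles correspond to Young diagrams in a
$k\times k$ square. The word $w^0$ is the empty diagram, and replacing a factor
$\wa_i\wb_j$ by $\wb_j\wa_i$ adds a box.

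Given a chain $X$ and a shuffle $w$, build $w$ from $w^0$ by adding boxes. Each
time the letters in positions $n$ and $n+1$ are exchanged, apply $\tau_n$ to the
chain. Call the result $X_w$. Any two orders of adding the boxes are connected by
interchanges of consecutive boxes that can be added in either order. Such boxes
correspond to disjoint factors, and so to commuting moves. Hence $X_w$ is well
defined, and $X_{w'}=\tau_nX_w$ whenever the shuffles $w$ and $w'$ differ by an
exchange in positions $n$ and $n+1$. We label the steps of $X_w$ by the letters of
$w$. The size of the step with a given label does not depend on $w$.

Fix $i$ and consider the shuffles in which $\wa_i$ and $\wa_{i+1}$ are adjacent.
Any two of them are connected by operations of two kinds: an exchange of adjacent
letters other than $\wa_i$ and $\wa_{i+1}$, and the passage of a letter $\wb_j$
across the pair $\wa_i\wa_{i+1}$. The first kind does not change the three vectors
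that make up the steps $\wa_i,\wa_{i+1}$. The second kind is covered by
Lemma~\ref{pass}. So the lattice condition for $\wa_i,\wa_{i+1}$ may be tested in
$X_w$ for any such shuffle $w$. The same holds for $\wb_i,\wb_{i+1}$.

\smallskip
\emph{Step 3: the alternating shuffle.}
Let $w^1=\wa_1\wb_1\cdots\wa_k\wb_k$. The moves in the definition of $\Sigma_k$
are those that produce $X_{w^1}$, and $X\mapsto X_{w^1}$ is a bijection of the set
of chains.

For the moment let $0=\rho^0,\theta^1,\rho^1,\dots,\theta^k,\rho^k$ be arbitrary
vectors. Define $s_{ij}$ and $f_{ij}$ by (\ref{sf}) on the whole rectangle
$1\le i\le k$, $0\le j\le k$. Let $g_{ij}=(\rho^i_{j+1}-\rho^{i-1}_j)_+$ for
$0<j<k$, and $g_{i0}=g_{ik}=0$. By (\ref{reflect}),
\begin{equation}\label{halves}
\begin{aligned}
2[\theta^i/\rho^{i-1}](j)&=s_{ij}+g_{ij}+f_{ij},\qquad&
2[\rho^i/\theta^i](j)&=s_{ij}-g_{ij}-f_{ij},\\
2[\bar\theta^i/\rho^{i-1}](j)&=s_{ij}+g_{ij}-f_{ij},&
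2[\rho^i/\bar\theta^i](j)&=s_{ij}-g_{ij}+f_{ij}.
\end{aligned}
\end{equation}
The array $s$ determines the vectors $\rho^i$, and hence $g$. The array $f$ then
determines the vectors $\theta^i$. So these sequences correspond bijectively to
the pairs of arrays $(s,f)$ with $s_{i0}=f_{i0}=0$, and the correspondence is
piecewise linear in both directions. The vectors are integer if and only if $s$ is
integer and all $f_{ij}-s_{ij}-g_{ij}$ are even integers.

A number lies in an interval if and only if its distance to its mirror image in
the midpoint is at most the length of the interval. By (\ref{box}), the sequence
is therefore a chain if and only if
\begin{equation}\label{hor}
|f_{ij}-f_{i,j-1}|\le s_{ij}-s_{i,j-1}-g_{ij}-g_{i,j-1}\qquad(1\le i,j\le k).
\end{equation}
Suppose that this holds, and write the chain as $X_{w^1}$. Exchanging $\wa_i$ with
$\wb_i$ in $w^1$ makes $\wa_i$ and $\wa_{i+1}$ adjacent, and their steps form the
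triple $(\bar\theta^i,\rho^i,\theta^{i+1})$. Exchanging $\wa_{i+1}$ with
$\wb_{i+1}$ instead makes $\wb_i$ and $\wb_{i+1}$ adjacent, with the triple
$(\theta^i,\rho^i,\bar\theta^{i+1})$. By Step~2, $X$ is an LR chain if and only if
all these are lattice triples. By (\ref{halves}), this means that
\begin{equation}\label{diag}
|f_{i,j-1}-f_{i+1,j}|\le s_{i,j-1}-s_{i+1,j}-g_{i,j-1}-g_{i+1,j}
\qquad(1\le i<k,\ 1\le j\le k).
\end{equation}
Thus the LR triangles with $\mu_k,\nu_k\ge0$ correspond to the solutions of
(\ref{hor}) and (\ref{diag}). Comparing the sizes of steps gives (\ref{boundary}),
and $\rho^k=\lambda$.

\smallskip
\emph{Step 4: from the rectangle to $G_k$.}
We record what happens when $s_{ij}=0$ for all $j<i$. Let $S$ be the restriction
of $s$ to $G_k$. From $\rho^i_j=\sum_{p\le i}(s_{pj}-s_{p,j-1})$ we get
\begin{equation}\label{rho}
\rho^i_{j+1}-\rho^{i-1}_j=t_{ij}\quad(i\le j<k),\qquad
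\rho^i_j=\lambda_j\quad(j\le i),
\end{equation}
where $\lambda$ is the weight of $S$. In particular, $g=d$ on $G_k$.

For a solution of (\ref{hor}) and (\ref{diag}), the right hand sides are
non-negative. Hence $0\le s_{ij}\le s_{i-j,0}=0$ for $j<i$, and then (\ref{hor})
gives $f_{ij}=0$ for $j<i$. So the solution is determined by its restriction to
$G_k$, and this restriction is a Lipschitz pattern of the same type.

Conversely, take a Lipschitz pattern with $\mu_k,\nu_k\ge0$ and extend $S$ and $F$
by zeros. Condition (L) on the edge from $(j,j)$ to $(j+1,j+1)$ gives
\[
\lambda_{j+1}-\lambda_j=t_{jj}-(s_{jj}-s_{j+1,j+1})\le0 .
\]
By (\ref{rho}), $g_{ij}=(\lambda_{j+1}-\lambda_j)_+=0$ for $1\le j<i$. So the
instances of (\ref{hor}) and (\ref{diag}) with both positions outside $G_k$ read
$0\le0$. Those with both positions in $G_k$ are (L). There remain the instances of
(\ref{hor}) with $j=i$, namely
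\[
s_{ii}-d_{ii}-|f_{ii}|\ge0.
\]
For $i=k$ this says that $\mu_k,\nu_k\ge0$. For $i<k$ it follows by downward
induction, since (L) gives
$s_{ii}-d_{ii}-|f_{ii}|\ge s_{i+1,i+1}+d_{i+1,i+1}-|f_{i+1,i+1}|$.

\smallskip
\emph{Step 5: shifts.}
Steps 1--4 prove the theorem for triangles and patterns with $\mu_k=\nu_k=0$.
Adding $b$ to $a_{01},\dots,a_{0k}$ and $c$ to $a_{11},\dots,a_{kk}$ preserves
(P), (CS) and (LR). Adding $b+c$ to all entries of $S$ and $b-c$ to all entries of
$F$ preserves $\sigma$, $t$ and (L). Both operations add $b+c$, $b$ and $c$ to the
entries of $\lambda$, $\mu$ and $\nu$, respectively, and both preserve integrality
when $b$ and $c$ are integers. Since integer triangles and integral patterns have
integer types, the general case follows.
\end{proof}

The proof of Theorem~\ref{main} repeats one elementary step. Let $Z$ be a finite
set, and let $m$ be a symmetric function on pairs of distinct elements of $Z$,
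with values in $\R\cup\{+\infty\}$. We call $f\colon Z\to\R$
\emph{$m$-Lipschitz} if $|f_u-f_v|\le m(u,v)$ for all $u\ne v$.

\begin{lemma}\label{eliminate}
Let $z\in Z$ and $Z'=Z\setminus\{z\}$, and suppose that $m(z,v)$ is finite for
some $v\in Z'$. For $x\in\R$ and distinct $u,v\in Z'$, put
\[
m^x(u,v)=\min\{m(u,v),\ m(u,z)+m(z,v)-2x\}.
\]
Then the map
\[
f\longmapsto(x,f|_{Z'}),\qquad
x=\tfrac12\min_{v\in Z'}\bigl(f_z-f_v+m(z,v)\bigr),
\]
is a bijection from the $m$-Lipschitz functions on $Z$ onto the pairs $(x,f')$
such that $0\le x\le m(z,v)$ for all $v\in Z'$ and $f'$ is $m^x$-Lipschitz on $Z'$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $f'=f|_{Z'}$, and consider the finite numbers
\[
L=\max_{u\in Z'}\bigl(f'_u-m(u,z)\bigr),\qquad
R=\min_{v\in Z'}\bigl(f'_v+m(z,v)\bigr).
\]
Then $f_z=L+2x$, so the map is a bijection from $\R^Z$ onto $\R\times\R^{Z'}$. The
function $f$ is $m$-Lipschitz if and only if $f'$ is $m$-Lipschitz and
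$L\le f_z\le R$. The last condition says that $x\ge0$ and
\[
2x\le m(u,z)+m(z,v)+f'_v-f'_u\qquad\text{for all }u,v\in Z'.
\]
The cases $u=v$ say that $x\le m(z,v)$. The cases $u\ne v$, together with the
$m$-Lipschitz property of $f'$, say that $f'$ is $m^x$-Lipschitz.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The last sentence of the theorem holds because (K0)--(K3) do not change when $\mu$
and $\nu$ are exchanged. For the rest, by Theorem~\ref{switch}, it is enough to
prove the corresponding statements for $\Xi_k$ on $\LP_k$.

Fix $S$. Let $z_1<\dots<z_N$ be the inner vertices, let $Z_n$ be the set of
vertices other than $z_1,\dots,z_n$, and write $x_n=y_{z_n}-d_{z_n}$. For distinct
$u,v\in Z_n$, let $m_n(u,v)$ be the minimum of $\ell(W)-d_u-d_v$ over the
admissible walks $W$ from $u$ to $v$ whose intermediate vertices lie in
$\{z_1,\dots,z_n\}$. It is $+\infty$ if there is no such walk. The function $m_n$
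depends only on $S$ and $x_1,\dots,x_n$. Condition (L) says exactly that $F$ is
$m_0$-Lipschitz.

If one of the walks defining $m_n(u,v)$ visits $z_n$, then by (W2) it does so only
once. It then splits into admissible walks $W_1$ from $u$ to $z_n$ and $W_2$ from
$z_n$ to $v$, with intermediate vertices in $\{z_1,\dots,z_{n-1}\}$. Conversely,
any two such walks join to an admissible walk, since $z_n$ is larger than all
their intermediate vertices. The length of the joined walk is
$\ell(W_1)+\ell(W_2)-2y_{z_n}$. Hence
\begin{equation}\label{recursion}
m_n(u,v)=\min\{m_{n-1}(u,v),\ m_{n-1}(u,z_n)+m_{n-1}(z_n,v)-2x_n\}.
\end{equation}
Also, (\ref{transfer}) for the vertex $z_n$ can be written as
\begin{equation}\label{xn}
x_n=\tfrac12\min_{v\in Z_n}\bigl(f_{z_n}-f_v+m_{n-1}(z_n,v)\bigr).
\end{equation}
The minimum is finite, because $z_n$ has a neighbor in the next row.

We now apply Lemma~\ref{eliminate} for $n=1,\dots,N$ in turn, with $Z=Z_{n-1}$,
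$z=z_n$ and $m=m_{n-1}$, keeping $x_1,\dots,x_{n-1}$ fixed. By (\ref{recursion})
and (\ref{xn}), it shows that $F\mapsto(x_1,\dots,x_N,F|_{Z_N})$ is a bijection
from the $m_0$-Lipschitz functions onto the tuples such that
\[
x_n\ge0,\qquad x_n\le m_{n-1}(z_n,v)\ \text{ for all }v\in Z_n,\qquad
F|_{Z_N}\text{ is $m_N$-Lipschitz},
\]
where $n$ runs from $1$ to $N$. The first two conditions are (K1) and (K2). The
set $Z_N$ is the boundary, where $d=0$ and $f_{pk}=\mu_p-\nu_p$, so the third
condition is (K3). Given $S$, prescribing $F|_{Z_N}$ is the same as prescribing
$\mu$ and $\nu$ subject to (K0). Thus $\Xi_k$ is a type preserving bijection from
$\LP_k$ onto $\K_k$. Its inverse is obtained by computing all $m_n$ from $S$ and
$Y$, and then
\begin{equation}\label{inverse}
f_{z_n}=2x_n+\max_{v\in Z_n}\bigl(f_v-m_{n-1}(z_n,v)\bigr),\qquad n=N,\dots,1.
\end{equation}
Formulas (\ref{recursion})--(\ref{inverse}) show that both maps are piecewise
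linear.

It remains to consider integer points. Let $S$ be integer, and put
$\omega_v=s_v+d_v$. If the entries of $Y$ that occur in $\ell(W)$ are integers,
then $\ell(W)\equiv s_u+s_v\pmod2$ for a walk $W$ from $u$ to $v$. So, when
$x_1,\dots,x_{n-1}$ are integers, every finite value of $m_{n-1}$ satisfies
\[
m_{n-1}(u,v)\equiv\omega_u+\omega_v\pmod 2 .
\]
If $f_v\equiv\omega_v$ for all $v$, then $\mu$ and $\nu$ are integer, and
(\ref{xn}) shows by induction that every $x_n$ is an integer. Conversely, let $Y$,
$\mu$ and $\nu$ be integer. Then $f_v\equiv\omega_v$ on the boundary, and
(\ref{inverse}) extends this congruence to $z_N,\dots,z_1$ in turn. Hence $(S,F)$
is integral if and only if $\Xi_k(S,F)$ is an integer point.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{rule}]
The polyhedron $\K_k\type$ is a continuous image of $\LR_k\type$, so it is
bounded. The $n$-th dilates of the two polytopes are those of type
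$(n\lambda,n\mu,n\nu)$. Now apply Theorem~\ref{main} to these types, and use
Lemma~\ref{count}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{nested}]
Suppose that $\mu+\nu=\mu'+\nu'$. The numbers $\mu_p-\mu_q$ and $\nu_p-\nu_q$ then
have the same mean as $\mu'_p-\mu'_q$ and $\nu'_p-\nu'_q$. So
$(\mu,\nu)\preceq(\mu',\nu')$ if and only if
$\Delta_{pq}(\mu',\nu')\le\Delta_{pq}(\mu,\nu)$ for all $p<q$. Conditions
(K0)--(K2) are the same for the two pairs, and (K3) reads
$\ell(W)\ge\Delta_{pq}$. Hence (K3) for $(\mu,\nu)$ implies (K3) for
$(\mu',\nu')$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{injection}]
The formula for the difference follows from Theorem~\ref{nested} and
Corollary~\ref{rule}. For the injection, apply $\Theta_k$, replace $(\mu,\nu)$ by
$(\mu',\nu')$, and apply $\Theta_k^{-1}$.

The map $\Sigma_k$ and its inverse use $O(k^2)$ reflections, each of cost $O(k)$.
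If $z_n$ is in row $j$, then $m_{n-1}(z_n,v)$ can be finite only for $v$ in rows
$j$ and $j+1$. So (\ref{recursion}) changes $O(k^2)$ values for each of the
$O(k^2)$ indices $n$. Hence $\Xi_k$, its inverse, and the test for membership in
$\K_k$ each take $O(k^4)$ operations.

By (K1) and by (K2) for single edges, a point of $\K_k(\lambda,\mu',\nu')$ has
$0\le y_u\le\sigma(u,v)$ for each edge $uv$ with $u<v$. So $S$ is a
Gelfand-Tsetlin pattern, and all entries of $S$ and $Y$ lie between $0$ and
$\mu_1+\nu_1$. Each use of (\ref{recursion}) increases the largest bit length by
at most a constant. Thus the integer points in the difference of the two polytopes
have polynomial size and can be recognized in polynomial time. Their number is
therefore in $\#\mathsf P$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{four}]
Let $Q^r=\K_k(\lambda,\mu^r,\nu^r)$. These polytopes differ only in the right hand
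sides $\Delta^r_{pq}$ of (K3). Hence $Q^1\cup Q^2\subseteq Q^0$ and
$Q^1\cap Q^2\subseteq Q^3$, and so $e(Q^1)+e(Q^2)\le e(Q^0)+e(Q^3)$.
\end{proof}

\section{Final remarks}

We begin with the cost of commutativity. The cone $\LR_k$ is defined by $O(k^2)$
inequalities, while our list for $\K_k$ is at least exponentially long. As we saw,
this does not prevent a fast membership test. We have not determined the facets of
$\K_k$, and we do not know whether a cone with $O(k^2)$ facets can have linear
commutativity. On $\K_k$ the symmetry costs nothing, but $\Theta_k$ takes
$O(k^4)$ operations. So our results do not settle the question in~\cite{pv} of
whether commutativity on LR triangles needs $\Omega(k^3)$ operations.

The involution of $\LR_k$ obtained through $\Theta_k$ is the identity when
$\mu=\nu$. It therefore differs from the one obtained through $\Sigma_k$ from
$F\mapsto-F$. For $\lambda=(6,4,2)$ and $\mu=\nu=(4,2,0)$, the latter exchanges
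two of the three integral patterns.

\smallskip

Some of the inequalities (K3) are well known in another setting. Take a walk from
$(p,k)$ to $(q,k)$ through inner vertices, all of whose steps have the form
$(i,j+1)\to(i,j)$ or $(i,j)\to(i+1,j+1)$. It repeats no vertex, so it is
admissible, and its slacks add up to $s_{pk}-s_{qk}$. For this walk (K3) becomes
\[
y_{v_1}+\dots+y_{v_{n-1}}\le\min\{\mu_p-\mu_q,\ \nu_p-\nu_q\}.
\]
Thus $Y$ lies in the Feigin-Fourier-Littelmann-Vinberg polytopes of both $\mu$ and
$\nu$, in their description as marked chain polytopes~\cite{abs}. In view
of~\cite{bk}, one may ask whether $\sum_vy_v$ gives the grading on the fusion
product of two irreducible representations.

\smallskip

Finally, the cyclic symmetry of the LR coefficients is linear on BZ triangles and
commutativity is linear on $\K_k$. Together they generate all permutations of the
three factors, but we have not made them linear on one and the same cone. Whether
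such a cone exists for every $k$ is a question we leave open.

\bigskip\noindent
{\bf Keywords}: Littlewood-Richardson rule, Gelfand-Tsetlin patterns, skeps,
transfer map, Schur positivity

\end{document}
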